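\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Regularity of fractional segregated configurations]
{Regularity of fractional segregated configurations \\ by convexity and comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Tortone and Zilio: the segregated configurations associated with the fractional Laplacian $(-\Delta)^s$ are of class $C^{0,\alpha^*}$, where $\alpha^*=s$ if $s\le 1/2$ and $\alpha^*=2s-1$ if $s>1/2$. The proof consists of a convexity inequality in one variable and two explicit barriers. It uses no frequency function and no regularity theory for degenerate equations, and it only requires the reaction terms to be continuous.
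\end{abstract}

\maketitle

\section{Introduction}

To describe the interface in a multi-phase problem, one first needs the sharp modulus of continuity of the phases. This note concerns that question for densities which diffuse according to the fractional Laplacian, and which are forced by strong competition to occupy disjoint regions.

Such densities appear in the limit $\beta\to+\infty$ of the system
\[
(-\Delta)^s u_i=f_i(u_i)-\beta u_i\sum_{j\ne i}a_{ij}u_j^2,\qquad i=1,\dots,k.
\]
For $s=1$, limits of this kind were studied by Caffarelli and Lin \cite{CL} and by Noris, Tavares, Terracini and Verzini \cite{NTTV}, among others. The nonlocal theory is due to Terracini, Verzini and Zilio \cite{tvz2,tvz1}. It relies on the extension of Caffarelli and Silvestre \cite{CS}, and leads to a class of functions on a half-ball, which we recall after fixing the notation.

\medskip
\noindent\textbf{Notation.} Throughout, $s\in(0,1)$, $a=1-2s$ and
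\[
\alpha^*=\begin{cases} s & \text{if } 0<s\le 1/2,\\ 2s-1 & \text{if } 1/2<s<1,\end{cases}
\qquad\text{so that}\quad 0<\alpha^*\le s .
\]
Points of $\R^{n+1}$ are written $X=(x,y)$, with $x\in\R^n$. For a ball $B_r$ centered on $\{y=0\}$ we put
\begin{align*}
B_r^+&=B_r\cap\{y>0\}, & \partial^+B_r^+&=\partial B_r\cap\{y>0\},\\
\partial^0B_r^+&=B_r\cap\{y=0\}, & S_r^{n-1}&=\partial B_r\cap\{y=0\}.
\end{align*}
The space $H^{1,a}$ consists of the functions $v$ for which $\int y^a(v^2+|\nabla v|^2)\dd X$ is finite. We write $L_av=\operatorname{div}(y^a\nabla v)$ and $\partial_y^av=\lim_{y\to0^+}y^a\partial_yv$. Given $f_1,\dots,f_k\colon\R\to\R$ and $\bu=(u_1,\dots,u_k)$, we set
\[
\ff(\bu)=(f_1(u_1),\dots,f_k(u_k)),\qquad F(\bu)=\sum_{i=1}^k\int_0^{u_i}f_i(t)\dd t .
\]
The free-boundary is the set $\Gamma(\bu)=\{X\in\partial^0B_1^+:\bu(X)=\mathbf 0\}$.

\begin{definition}\label{class}
Let $f_1,\dots,f_k$ be continuous. We say that $\bu\in\mathcal G^s(B_1^+)$ if:
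\begin{itemize}
\item[(1)] $\bu\in H^{1,a}(B_\rho^+)\cap C^{0,\alpha}(\overline{B_\rho^+})$ for all $\rho\in(0,1)$ and $\alpha\in(0,\alpha^*)$;
\item[(2)] $u_iu_j=0$ on $\partial^0B_1^+$ for $i\neq j$, and each $v=u_i$ solves, with $g=f_i(u_i)$,
\begin{equation}\label{eq}
\begin{cases}
L_av=0 & \text{in } B_1^+,\\
v\,(\partial_y^av+g)=0 & \text{on } \partial^0B_1^+;
\end{cases}
\end{equation}
\item[(3)] for every $X_0\in\partial^0B_1^+$ and a.e.\ $r\in(0,1-|X_0|)$, with all balls centered at $X_0$,
\begin{multline}\label{pohoz}
(2s-n)\int_{B_r^+}y^a|\nabla\bu|^2\dd X+r\int_{\partial^+B_r^+}y^a|\nabla\bu|^2\dd\sigma\\
+2n\int_{\partial^0B_r^+}F(\bu)\dd x-2r\int_{S_r^{n-1}}F(\bu)\dd\sigma
=2r\int_{\partial^+B_r^+}y^a|\partial_r\bu|^2\dd\sigma .
\end{multline}
\end{itemize}
\end{definition}

\begin{remark}
Problem \eqref{eq} prescribes the Neumann datum $g$ where the trace of $v$ is not zero, and it has its usual weak meaning:
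\begin{equation}\label{weak}
\int_{B_1^+}y^a\nabla v\cdot\nabla\varphi\dd X=\int_{\partial^0B_1^+}g\varphi\dd x
\end{equation}
for every $\varphi\in H^{1,a}(B_1^+)\cap C(\overline{B_1^+})$ whose support meets neither $\partial B_1$ nor $\{y=0,\ v=0\}$. We call such $\varphi$ \emph{admissible}. It is equivalent to require \eqref{weak} for $\varphi=\eta v$, with $\eta$ an arbitrary cut-off: one direction follows by taking $\eta=\varphi/v$ near the points of $\{y=0,\ v\ne0\}$, and the other is shown in the proof of Lemma \ref{lem deriv}.
\end{remark}

We prove that the endpoint exponent, which condition (1) leaves out, is attained.

\begin{theorem}\label{thm main}
If $\bu\in\mathcal G^s(B_1^+)$, then $\bu\in C^{0,\alpha^*}(K\cap\overline{B_1^+})$ for every compact set $K\subset B_1$.
\end{theorem}

For $s=1/2$ this goes back to \cite{tvz1}. For general $s$ it is the main result of Tortone and Zilio \cite[Theorem 1.4 and Proposition 3.1]{TZ}. Their class is defined by the same conditions (1)--(3), and in addition the $f_i$ are non-negative, of class $C^{1,\tau}$, and vanish at $0$. We do not need these extra assumptions. We also recover their criterion for $C^{0,s}$ regularity (Corollary \ref{cor s}).

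The proof in \cite{TZ} uses four Almgren monotonicity formulas, for free-boundary, interior, Dirichlet and Neumann points respectively, and combines them through a weighted Morrey--Campanato embedding. The reaction terms must be controlled relative to the size of the solution. This calls for Sobolev trace inequalities and for auxiliary functions that absorb the integrals over $S_r^{n-1}$. The formula at Neumann points relies moreover on boundary regularity theory for $L_a$.

None of these tools appears below. Let $H(r)$ be the weighted mean of $|\bu|^2$ on a half-sphere centered on $\Gamma(\bu)$. We show that $r^{-2\alpha}H(r)$ is convex in $\log r$, up to an error which is uniform in $\alpha$, and this gives the sharp growth of $\bu$ at its zeros. Since we never divide by $H$, the trivial bound on the reaction terms is enough. We then compare each component with its mirror image. In this comparison the zero set acts as a piece of Dirichlet boundary, whatever its shape, so that we need not classify points by their distance from $\Gamma(\bu)$. The only elliptic theory that we quote is classical and is used inside $\{y>0\}$: smoothness of solutions, the maximum principle and the interior gradient estimate.

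The ingredients have the following precedents. That H\"older continuity below the critical exponent, together with \eqref{pohoz}, forces the critical growth is the idea of \cite{NTTV,tvz1,TZ}, where it is carried out with the frequency function. Convexity in $\log r$ is the mechanism of the three-spheres theorems, and identity \eqref{weiss} is a form of the monotonicity formula of Weiss \cite{W}, with a free homogeneity as in Garofalo and Petrosyan \cite{GP}. The argument closest to Section \ref{sec conv} is that of Restrepo \cite[Lemmas 2.2, 2.6 and Corollary 2.7]{R}, who uses Weiss energies of subcritical homogeneity and the mean value inequality to obtain H\"older estimates in local Bernoulli problems. Finally, estimating $v(X)-v(X^*)$ by a barrier is the device used for the Poisson equation in \cite[Section 3.4]{GT}; see Brandt \cite{B}.

\medskip
\noindent\textbf{Structure of the paper.} Section \ref{sec conv} contains the convexity formula and the growth estimate. In Section \ref{sec reg} we construct the barriers and prove Theorem \ref{thm main}.

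\section{A convexity formula}\label{sec conv}

Let $\bu\in\mathcal G^s(B_1^+)$. If $X_0\in\partial^0B_1^+$ and $0<\rho<1-|X_0|$, then $\bu(X_0+\rho\,\cdot)$ is again in $\mathcal G^s(B_1^+)$, with $\rho^{2s}f_i$ in place of $f_i$. Since our goal is local, we assume in this section that
\begin{equation}\label{normal}
\bu\in H^{1,a}(B_1^+)\cap C^{0,\delta}(\overline{B_1^+}),\qquad\text{where }\delta=\alpha^*/2 .
\end{equation}
The constants $C$ may depend on $n$, $s$, $\ff$ and $\bu$, but not on points, on radii, or on the exponent $\alpha$ below. As $\bu$ is bounded and $\ff$ is continuous,
\begin{equation}\label{f bound}
|\langle\bu,\ff(\bu)\rangle|+|F(\bu)|\le C|\bu| .
\end{equation}
For balls centered at $X_0\in\partial^0B_1^+$, we define
\begin{align*}
H(r)=H(X_0,r)&=\frac1{r^{n+a}}\int_{\partial^+B_r^+}y^a|\bu|^2\dd\sigma,\\
E(r)=E(X_0,r)&=\frac1{r^{n-2s}}\left(\int_{B_r^+}y^a|\nabla\bu|^2\dd X-\int_{\partial^0B_r^+}\langle\bu,\ff(\bu)\rangle\dd x\right).
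\end{align*}
We begin with the standard computation of their derivatives.

\begin{lemma}\label{lem deriv}
Let $X_0\in\partial^0B_{1/2}^+$. The functions $H$ and $E$ are locally absolutely continuous in $(0,1/2]$, and for a.e.\ $r$
\begin{align}
rH'(r)&=\frac2{r^{n+a}}\int_{\partial^+B_r^+}y^a\langle\bu,r\partial_r\bu\rangle\dd\sigma=2E(r),\label{dH}\\
rE'(r)&=\frac2{r^{n+a}}\int_{\partial^+B_r^+}y^a|r\partial_r\bu|^2\dd\sigma+R(r),
\qquad |R(r)|\le Cr^{2s}\sup_{\partial^0B_r^+}|\bu| .\label{dE}
\end{align}
In particular, $H$ is of class $C^1$ and $H'$ is locally absolutely continuous.
\end{lemma}

\begin{proof}
The absolute continuity and the first equality in \eqref{dH} follow from $\bu\in H^{1,a}$, by Fubini's theorem in polar coordinates.

Let $\eta\in C_c^\infty(B_1)$ and $\eps>0$. The function $\eta\operatorname{sign}(u_i)(|u_i|-\eps)_+$ is admissible for $u_i$, and it tends to $\eta u_i$ uniformly and in $H^{1,a}$ as $\eps\to0$. Hence \eqref{weak} holds with $\varphi=\eta u_i$. Summing over $i$, and letting $\eta$ be radial about $X_0$ and tend to the indicator function of $B_r(X_0)$, we obtain the second equality in \eqref{dH} for a.e.\ $r$.

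Finally, differentiating $E$ and inserting \eqref{pohoz} gives the identity in \eqref{dE}, with
\begin{align*}
r^{n-2s}R(r)={}&\int_{\partial^0B_r^+}\big((n-2s)\langle\bu,\ff(\bu)\rangle-2nF(\bu)\big)\dd x\\
&+r\int_{S_r^{n-1}}\big(2F(\bu)-\langle\bu,\ff(\bu)\rangle\big)\dd\sigma .
\end{align*}
The bound on $R$ follows from \eqref{f bound}.
\end{proof}

\subsection{Growth on the free-boundary}

Let $\gamma\in(0,s]$ be an exponent such that
\begin{equation}\label{vanish}
\limsup_{r\to0^+}\frac{H(X_0,r)}{r^{2\alpha}}<+\infty\qquad\text{for all $X_0\in\Gamma(\bu)$ and $\alpha\in(0,\gamma)$}.
\end{equation}
No uniformity in $X_0$ or $\alpha$ is required. By condition (1) of Definition \ref{class}, we can always take $\gamma=\alpha^*$.

\begin{proposition}\label{prp growth}
If \eqref{vanish} holds, then $H(X_0,r)\le Cr^{2\gamma}$ for all $X_0\in\Gamma(\bu)\cap B_{1/2}$ and $0<r\le1/2$.
\end{proposition}

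\begin{proof}
Since $\bu(X_0)=\mathbf 0$, \eqref{normal} and \eqref{dE} give $|R(r)|\le Cr^{2s+\delta}$. Let $\alpha\in(0,\gamma)$, and let $D=r\frac{d}{dr}$ be the derivative with respect to $\log r$. By Lemma \ref{lem deriv}, for a.e.\ $r$,
\begin{equation}\label{weiss}
\begin{split}
D^2\big(r^{-2\alpha}H\big)&=r^{-2\alpha}\big(D^2H-4\alpha DH+4\alpha^2H\big)\\
&=\frac4{r^{n+a+2\alpha}}\int_{\partial^+B_r^+}y^a|r\partial_r\bu-\alpha\bu|^2\dd\sigma+2r^{-2\alpha}R(r)\ \ge\ -Cr^\delta,
\end{split}
\end{equation}
where we used $\alpha\le s$. Thus
\[
r^{-2\alpha}H(r)+C\delta^{-2}r^\delta
\]
is a convex function of $\log r\in(-\infty,-\log2]$. By \eqref{vanish} it stays bounded as $\log r\to-\infty$, so it is non-decreasing. Therefore
\[
r^{-2\alpha}H(r)\le4H(1/2)+C\delta^{-2}\le C .
\]
The last constant does not depend on $\alpha$, and we let $\alpha\to\gamma$.
\end{proof}

\subsection{Growth away from the free-boundary}

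Identity \eqref{dH} also contains a mean value inequality, which turns the previous bound into a pointwise one.

\begin{corollary}\label{cor point}
Assume \eqref{vanish}. If $X,X'\in\partial^0B_{1/8}^+$ and $u_i(X')=0$, then
\[
|u_i(X)|\le C|X-X'|^\gamma .
\]
\end{corollary}

\begin{proof}
We may suppose that $u_i(X)\ne0$. Let $X_0$ be the first zero of $u_i$ on the segment from $X$ to $X'$, and let $d=|X-X_0|\le|X-X'|<1/4$. The other components vanish on $[X,X_0)$ by segregation, and at $X_0$ by continuity. Hence $X_0\in\Gamma(\bu)$.

By \eqref{dH} and \eqref{f bound} we have $rH'(X,r)=2E(X,r)\ge-Cr^{2s}$. Moreover $H(X,0^+)=c|\bu(X)|^2$ with $c=c(n,s)>0$, so that
\[
c|\bu(X)|^2\le H(X,r)+Cr^{2s}\qquad\text{for } 0<r\le d .
\]
We multiply by $r^{n+a}$ and integrate over $(0,d)$. Since $B_d^+(X)\subset B_{2d}^+(X_0)$, we find
\begin{align*}
|\bu(X)|^2&\le\frac C{d^{n+a+1}}\int_{B_d^+(X)}y^a|\bu|^2+Cd^{2s}\\
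&\le\frac C{d^{n+a+1}}\int_0^{2d}r^{n+a}H(X_0,r)\dd r+Cd^{2s}\le Cd^{2\gamma},
\end{align*}
by Proposition \ref{prp growth} and because $\gamma\le s$.
\end{proof}

\section{Regularity of the segregated profiles}\label{sec reg}

We prove the following statement, whose case $\gamma=\alpha^*$ is Theorem \ref{thm main}.

\begin{proposition}\label{prp reg}
Let $\bu\in\mathcal G^s(B_1^+)$ satisfy \eqref{vanish} for some $\gamma\in(0,s]$. Then $\bu\in C^{0,\gamma}(K\cap\overline{B_1^+})$ for every compact set $K\subset B_1$.
\end{proposition}

The case $\gamma=s$ gives \cite[Corollary 3.2]{TZ}.

\begin{corollary}\label{cor s}
Let $\bu\in\mathcal G^s(B_1^+)$ satisfy $\liminf_{r\to0^+}E(X_0,r)/H(X_0,r)\ge s$ at every $X_0\in\Gamma(\bu)$. Then $\bu\in C^{0,s}(K\cap\overline{B_1^+})$ for every compact set $K\subset B_1$.
\end{corollary}

\begin{proof}
If $\alpha<s$, then $rH'=2E\ge2\alpha H$ for small $r$. Hence $r^{-2\alpha}H$ is non-decreasing near $0$, and \eqref{vanish} holds with $\gamma=s$.
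\end{proof}

In view of Corollary \ref{cor point}, what remains is an estimate for a single function. In $\{y>0\}$ the operator $L_a$ has smooth coefficients and is locally uniformly elliptic. Its weak solutions are therefore smooth there, and we have the following two facts \cite[Corollary 8.11, Theorem 3.5 and Corollary 6.3]{GT}.
\begin{itemize}
\item If $\Omega\subset\{y>0\}$ is open and bounded, $w\in C^2(\Omega)\cap C(\overline\Omega)$ and $L_aw\ge0$, then $w$ attains its maximum on $\partial\Omega$.
\item If $X=(x,y)$ with $y>0$, and $L_aw=0$ in $B_{y/2}(X)$, then
\begin{equation}\label{grad}
\sup_{B_{y/4}(X)}|\nabla w|\le\frac{C(n,s)}{y}\sup_{B_{y/2}(X)}|w| .
\end{equation}
(A horizontal translation and a dilation reduce this to $X=(0,1)$.)
\end{itemize}

\begin{lemma}\label{lem comparison}
Let $\gamma\in(0,s]$, and let $v\in H^{1,a}(B_1^+)\cap C(\overline{B_1^+})$ solve \eqref{eq}, with $|v|\le1$ and $|g|\le1$. Assume that
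\begin{equation}\label{zeros}
|v(X)|\le|X-X'|^\gamma\qquad\text{whenever $X,X'\in\partial^0B_1^+$ and $v(X')=0$}.
\end{equation}
Then $|v(X)-v(X')|\le C(n,s)|X-X'|^\gamma$ for all $X,X'\in\overline{B_{1/8}^+}$.
\end{lemma}

\begin{proof}
For $y>0$, and for $x_1>0$ in the second formula, we have
\begin{align*}
y^{-a}L_a|X|^\gamma&=\gamma(n+\gamma-2s)|X|^{\gamma-2}\le\gamma n|X|^{\gamma-2},\\
y^{-a}L_a\,x_1^\gamma&=-\gamma(1-\gamma)x_1^{\gamma-2}\le-\gamma(1-s)|X|^{\gamma-2},\\
y^{-a}L_a\,y^\gamma&=-\gamma(2s-\gamma)y^{\gamma-2}\le-\gamma s|X|^{\gamma-2}.
\end{align*}
Hence, with $\kappa=n/(s(1-s))$,
\begin{equation}\label{barriers}
\begin{aligned}
L_a\big(|X|^\gamma+\kappa x_1^\gamma\big)&\le0 &&\text{in }\{x_1>0,\ y>0\},\\
L_a\big(|X|^\gamma+\kappa y^\gamma\big)&\le0 &&\text{in }\{y>0\}.
\end{aligned}
\end{equation}

\smallskip
\noindent\emph{Step 1: both points on $\{y=0\}$.} Let $P\neq P'$ be points of $\partial^0B_{1/2}^+$. For this step we choose the coordinates $x$ so that $P=he_1$ and $P'=-he_1$, where $0<h<1/2$. The closed ball of radius $1/2$ about the new origin lies inside the original $B_1$. Let $X^*$ be the reflection of $X$ in $\{x_1=0\}$, and let $v^*(X)=v(X^*)$. This function solves the reflected problem, with datum $g^*(X)=g(X^*)$. On the closure of $Q=B_{1/2}^+\cap\{x_1>0\}$ we compare
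\[
w=v-v^*\qquad\text{and}\qquad b=\frac4s\Big(2|X|^\gamma+2\kappa x_1^\gamma-y^{2s}\Big).
\]
From \eqref{barriers}, $L_ay^{2s}=0$ and $y^{2s}\le|X|^\gamma$, we get
\[
L_ab\le0,\qquad b\ge4|X|^\gamma,\qquad -\partial_y^ab=8,
\]
the last limit being locally uniform in $\{x_1>0\}$. Now $w\le b$ at the following points of $\overline Q$:
\begin{itemize}
\item where $x_1=0$, since there $w=0$;
\item where $|X|=1/2$, since there $w\le2\le b$;
\item where $y=0$ and $vv^*=0$, since there $w\le|X-X^*|^\gamma\le2|X|^\gamma$ by \eqref{zeros}.
\end{itemize}
For $\eps>0$, let $\varphi=(w-b-\eps)_+$ in $\overline Q$, extended by zero. Its support is compact and avoids all the points just listed. On this support $|\nabla b|\le C_\eps(1+y^{-a})$, so that $\varphi\in H^{1,a}$. Thus $\varphi$ is admissible for both $v$ and $v^*$, and \eqref{weak} gives
\[
\int_Qy^a\nabla w\cdot\nabla\varphi\dd X=\int_{\{y=0\}}(g-g^*)\varphi\dd x\le2\int_{\{y=0\}}\varphi\dd x .
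\]
On the other hand, integrating by parts in $\{y>t\}$ and letting $t\to0^+$,
\[
\int_Qy^a\nabla b\cdot\nabla\varphi\dd X\ge8\int_{\{y=0\}}\varphi\dd x .
\]
Subtracting, we find $\int_Qy^a|\nabla\varphi|^2\dd X\le0$, whence $\varphi\equiv0$. As $\eps$ is arbitrary, $w\le b$ in $\overline Q$. In particular $v(P)-v(P')\le b(P)\le Ch^\gamma$. Exchanging the two points, and returning to the original coordinates,
\begin{equation}\label{step1}
|v(P)-v(P')|\le C|P-P'|^\gamma\qquad\text{for }P,P'\in\partial^0B_{1/2}^+ .
\end{equation}

\smallskip
\noindent\emph{Step 2: one point on $\{y=0\}$.} Let $X_0\in\partial^0B_{1/4}^+$. For a suitable $C=C(n,s)$, the inequalities
\[
\pm\big(v(X)-v(X_0)\big)\le C\big(|X-X_0|^\gamma+\kappa y^\gamma\big)
\]
hold on the flat part of the boundary of $B_{1/4}^+(X_0)$ by \eqref{step1}, and on the spherical part because $|v|\le1$. By \eqref{barriers} and the maximum principle they hold inside as well. Since $y\le|X-X_0|$, this gives
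\begin{equation}\label{step2}
|v(X)-v(X_0)|\le C|X-X_0|^\gamma\qquad\text{for }X\in B_{1/4}^+(X_0).
\end{equation}

\smallskip
\noindent\emph{Step 3: both points in $\{y>0\}$.} Let $X=(x,y)$ and $X'$ be points of $B_{1/8}^+$, and set $d=|X-X'|$ and $X_0=(x,0)$. Both $X'$ and the ball $B_{y/2}(X)$ lie in $B_{1/4}^+(X_0)$. If $d\ge y/4$, then $X$ and $X'$ are within distance $5d$ of $X_0$, and the claim follows from \eqref{step2}. If $d<y/4$, we apply \eqref{grad} to $v-v(X_0)$ and use \eqref{step2} to obtain
\[
|v(X)-v(X')|\le Cd\,y^{\gamma-1}\le Cd^\gamma .
\]
The estimate extends to $\overline{B_{1/8}^+}$ by continuity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp reg}]
Since $\bu$ is smooth in $B_1^+$ and $K$ is compact, it suffices to show that $\bu$ is $C^{0,\gamma}$ near each point of $\partial^0B_1^+$. The rescaling at the beginning of Section \ref{sec conv} preserves \eqref{vanish}, so we may assume that this point is the origin and that \eqref{normal} holds. By Corollary \ref{cor point}, if $M$ is large, each function $v(X)=M^{-1}u_i(X/8)$ satisfies the assumptions of Lemma \ref{lem comparison}. Hence $\bu\in C^{0,\gamma}(\overline{B_{1/64}^+})$.
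\end{proof}

\end{document}
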